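\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\qed{\hskip 1.3em\hfill\rule{6pt}{6pt}}
\newenvironment{proof}{\noindent{\it Proof.}}{\qed\vspace*{2ex}}
\def\ve{\varepsilon}
\def\eu{\mathrm{e}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\tx{\tilde{x}}
\def\vbl{\mathrm{vbl}}

\begin{document}

\title{Tur\'an densities of hypergraphs with a given number of edges via Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an $r$-uniform hypergraph $F$, let $\pi(F)$ denote its Tur\'an density, and let $\pi(r,f)$ be the supremum of $\pi(F)$ over all such $F$ with $f$ edges. For fixed $r\geq 3$, the upper bounds on $\pi(r,f)$ due to Sidorenko and to Keevash have the form $1-(1+o(1))/f$, while complete hypergraphs reach only $1-\Theta(f^{-1+1/r})$. We close this gap by showing that $\pi(r,f)\leq 1-\frac{1}{70r}f^{-1+1/r}$ for all $r\geq 3$ and $f\geq 1$. Thus $1-\pi(r,f)=\Theta_r(f^{-1+1/r})$. We also prove a stability theorem: if $1-\pi(F)$ has this order, then a positive fraction of the edges of $F$ lie on $O(f^{1/r})$ vertices. The upper bound comes from a general estimate for Lagrangian densities, which also gives exact Tur\'an numbers for expanded cliques with an embedded $F$.
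\end{abstract}

\section{Introduction}

We refer to $r$-uniform hypergraphs as $r$-graphs. For an $r$-graph $F$, write $ex(n,F)$ for the largest size of an $n$-vertex $r$-graph with no copy of $F$, and $\pi(F)=\lim_{n\to\infty} ex(n,F)/\binom{n}{r}$ for the {\it Tur\'an density} of $F$. The same notation is used for families. When $r=2$, the Erd\H{o}s--Stone--Simonovits theorem expresses $\pi(F)$ through the chromatic number of $F$. No such formula is available for $r\geq 3$, and one has to look for estimates in terms of simpler parameters; see the survey \cite{survey}. How close $\pi(F)$ can be to $1$ when $F$ has a given number of vertices has long been known up to a constant factor. In this paper we answer the corresponding question for a given number of edges, and we describe the $r$-graphs that come close to the bound.

In outline, our route resembles the one that Brandt, Irwin and Jiang \cite{BIJ}, following Sidorenko \cite{sid-lag} and Pikhurko \cite{pikhurko}, took for expanded cliques. One eliminates uncovered pairs, replaces the Tur\'an density by the Lagrangian density, and then studies an optimal weight assignment. The new ingredient is a way of embedding an arbitrary $r$-graph into a weighted host, in an order that is decided during the embedding.

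\section{History}

\subsection{Complete hypergraphs}
Let $K^r_s$ be the complete $r$-graph on $s$ vertices. Its Tur\'an density has not been determined for any $s>r\geq 3$. However, de Caen \cite{decaen} proved that $\pi(K^r_s)\leq 1-\binom{s-1}{r-1}^{-1}$, and partite constructions match this up to a constant factor in $1-\pi(K^r_s)$. So for fixed $r$, the least value of $1-\pi(F)$ over $r$-graphs with $s$ vertices is $\Theta(s^{-(r-1)})$.

\subsection{Hypergraphs with a given number of edges}
A graph with $f$ edges has chromatic number $O(\sqrt f)$, and hence Tur\'an density $1-\Omega(f^{-1/2})$. For an $r$-graph $F$ with $f\geq 2$ edges, Sidorenko (see \cite{sid-analytic, fixed}) proved that
\begin{equation}\label{sidorenko}
\pi(F)\leq \frac{f-2}{f-1}.
\end{equation}
Keevash \cite{fixed} sharpened this, for fixed $r\geq 3$ and $f\to\infty$, to
\begin{equation}\label{keevash}
\pi(F)<\frac{f-2}{f-1}-(1+o(1))\left(2\,r!^{2/r}f^{3-2/r}\right)^{-1}.
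\end{equation}
Both bounds give $1-\pi(F)\geq (1+o(1))/f$, and we know of no earlier improvement of this order of magnitude. Recent upper bounds such as those in \cite{CLYZ, DM} concern particular families.

The analogous coloring problem is well understood. The least size of an $r$-graph that cannot be $k$-colored without a monochromatic edge is $\Theta_r(k^r)$, by a theorem of Alon \cite{alon}. Akolzin and Shabanov \cite{AS} showed that for $k>r$ it is at most $Cr^3(\ln r)k^r$, with $C$ absolute. For $r\geq 3$, though, colorings give only lower bounds on $\pi(F)$.

\subsection{Sparse hypergraphs}
If every edge of $F$ meets at most $\Delta$ others, then the local lemma \cite{EL} gives $\pi(F)\leq 1-1/(\eu(\Delta+1))$; see Lu and Sz\'ekely \cite{LS}. This does not improve \eqref{sidorenko} in general, since an edge may meet all the others. Fox, Sankar, Simkin and Zhou \cite{FSSZ} pointed out that the usual degeneracy of a hypergraph does not control its Tur\'an number, and they worked with the degeneracy of its graph of covered pairs instead. We will see that the usual degeneracy does control $\pi(F)$ when it is large in terms of the number of edges.

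\section{The general problem on $\pi(r,f)$}

Let $\pi(r,f)$ denote the supremum of $\pi(F)$ over all $r$-graphs $F$ with $f$ edges.

\begin{problem}\label{problem}
For fixed $r\geq 3$, determine the order of magnitude of $1-\pi(r,f)$.
\end{problem}

The {\it degeneracy} $d(F)$ is the largest minimum degree of a subgraph of $F$. We record two standard constructions.

\begin{proposition}\label{constructions}
Let $r\geq 3$ and $f\geq 1$.
\begin{enumerate}
\item We have $\pi(r,f)\geq 1-(2\eu)^{r-1}f^{-1+1/r}$.
\item Some $r$-graph $F$ with $f$ edges and $d(F)=1$ has $\pi(F)\geq 1-r(2\eu)^{r-2}f^{-1+1/(r-1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $j=r$ for item 1 and $j=r-1$ for item 2, and let $k=\lfloor f^{1/j}/\eu\rfloor$. If $k=0$ the claimed bound is negative, so assume $k\geq 1$. Then $k\geq f^{1/j}/(2\eu)$. Let $s=k(j-1)+1$. Form an $r$-graph $F$ from $K^j_s$ by adding $r-j$ new vertices to each edge, with different new vertices for different edges. It has $\binom{s}{j}\leq (\eu k)^j\leq f$ edges, and its degeneracy is at most $1$ when $j=r-1$.

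Split $n$ vertices into $k$ almost equal parts, and take all $r$-sets with fewer than $j$ vertices in each part. Among any $s$ vertices some $j$ lie in one part, so this $r$-graph is $F$-free. Hence
\begin{equation}\label{partite}
\pi(F)\geq 1-\binom{r}{j}k^{1-j}.
\end{equation}
Adding disjoint edges to $F$ until it has $f$ edges does not decrease $\pi(F)$, and both items follow.
\end{proof}

Thus \eqref{sidorenko}, \eqref{keevash} and Proposition \ref{constructions} leave a factor of order $f^{1/r}$ open in Problem \ref{problem}.

\section{Notation and definitions}

We identify a hypergraph $F$ with its edge set, and write $n(F)$ for its number of vertices and $F[A]$ for the subgraph induced on $A$. We say that $F$ {\it covers pairs} if any two of its vertices lie in a common edge. A {\it homomorphism} from $F$ to an $r$-graph $G$ is a map $V(F)\to V(G)$ that takes each edge onto an edge. A {\it blowup} of $G$ replaces each vertex by a class of vertices and each edge by the complete $r$-partite $r$-graph on the corresponding classes.

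A {\it partial map} from $F$ to $G$ is any map $\phi:A\to V(G)$ with $A\subseteq V(F)$. For $S\subseteq A$ we regard $\phi(S)$ as a list of $|S|$ vertices, possibly with repetitions. We write $S+v$ for $S\cup\{v\}$, and $\eu$ for the base of the natural logarithm.

Let $T_r(n,m)$ be the balanced complete $m$-partite $r$-graph on $n$ vertices, and let $[m]_r=m(m-1)\cdots(m-r+1)$. For $p\geq n(F)$, the {\it expanded $p$-clique with an embedded $F$}, written $H^F_p$, is built in two steps. First pad $F$ with isolated vertices to order $p$. Then put each uncovered pair of these $p$ vertices into a new edge whose other $r-2$ vertices lie in no other edge.

\section{Hypergraph Lagrangians and optimal weight assignments}

A {\it weight assignment} on an $r$-graph $G$ is a probability vector $\tx=(x_z)_{z\in V(G)}$. With the normalization of \cite{BIJ}, let
$$p_G(\tx)=r!\sum_{e\in G}\prod_{z\in e}x_z,\qquad \lambda(G)=\max_{\tx}p_G(\tx),\qquad
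\pi_\lambda(F)=\sup\{\lambda(G):F\not\subseteq G\}.$$
These last two are the {\it Lagrangian} of $G$ and the {\it Lagrangian density} of $F$. We call $\tx$ {\it optimal} if $p_G(\tx)=\lambda(G)$.

Fix $\tx$, and let $T$ be a list of at most $r$ vertices of $G$. Complete $T$ to a list of length $r$ by independent samples from $\tx$. The {\it defect} $q(T)$ is the probability that the completed list fails to consist of $r$ distinct vertices forming an edge. It does not depend on the order of $T$. We have $q(\emptyset)=1-p_G(\tx)$ and
\begin{equation}\label{average}
\sum_{z}x_z\,q(T,z)=q(T)\qquad\text{whenever } |T|<r.
\end{equation}

The next proposition is the weighted form of symmetrization. Its first assertion is well known \cite{FR}.

\begin{proposition}\label{optimal}
Let $\tx$ be an optimal weight assignment on $G$, and suppose that $\ve=1-\lambda(G)<1$. Then every vertex $z$ of positive weight satisfies
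$$q(z)=\ve\qquad\text{and}\qquad x_z\leq \frac{\ve}{(r-1)(1-\ve)}.$$
\end{proposition}
\begin{proof}
We have $\partial p_G/\partial x_z=r(1-q(z))$. If two vertices of positive weight had different defects, then moving a little weight to the one with the smaller defect would increase $p_G$. So these defects are all equal, and by \eqref{average} they equal $\ve$. To complete $z$ to an edge, all $r-1$ samples must differ from $z$. Hence $1-\ve\leq (1-x_z)^{r-1}\leq 1/(1+(r-1)x_z)$, which gives the second assertion.
\end{proof}

We pass from Lagrangians to Tur\'an densities by the following standard fact.

\begin{proposition}\label{transfer}
If every $r$-graph $G$ with $\lambda(G)\geq\alpha$ receives a homomorphism from $F$, then $\pi(F)\leq\alpha$.
\end{proposition}
\begin{proof}
Let $\cH$ be the finite family of $r$-graphs on at most $n(F)$ vertices that receive a homomorphism from $F$. If $G$ is $\cH$-free and has $n$ vertices, then $r!|G|/n^r\leq\lambda(G)<\alpha$. So $\pi(\cH)\leq\alpha$. By supersaturation, the Tur\'an density of a finite family does not change when each member is replaced by a blowup with nonempty classes (see \cite[Section 2]{survey}). Blowups of members of $\cH$ with classes of size $n(F)$ contain $F$. Hence $\pi(F)\leq\pi(\cH)$.
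\end{proof}

We also quote a case of the main theorem of \cite{BIJ}; see also Norin and Yepremyan \cite{NY}.

\begin{theorem}{\rm \cite{BIJ}}\label{BIJ}
Let $F$ be an $r$-graph with $n(F)\leq m$ and $\pi_\lambda(F)<[m]_r/m^r$. Then $ex(n,H^F_{m+1})=|T_r(n,m)|$ for all sufficiently large $n$.
\end{theorem}

\section{Main results}

Our first result bounds the Lagrangian density of every $r$-graph.

\begin{theorem}{\bf (Lagrangian bound)}\label{lagrangian}
Let $r\geq 3$, let $F$ be an $r$-graph with $f\geq 1$ edges, and let
$$\ve_0=\min\left\{\frac{1}{70r\,f^{1-1/r}},\ \frac{1}{5n(F)}\right\}.$$
Then every $r$-graph $G$ with $\lambda(G)\geq 1-\ve_0$ contains $F$. In particular, $\pi_\lambda(F)\leq 1-\ve_0$.
\end{theorem}

A term of order $1/n(F)$ is needed, because $K^r_{n(F)-1}$ is $F$-free. For the Tur\'an density this term can be dropped, and we obtain the answer to Problem \ref{problem}.

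\begin{theorem}{\bf (Main Theorem)}\label{main}
For all $r\geq 3$ and $f\geq 1$,
$$\frac{1}{70r}\,f^{-1+1/r}\leq 1-\pi(r,f)\leq (2\eu)^{r-1}f^{-1+1/r}.$$
\end{theorem}

The bound overtakes \eqref{sidorenko} at about $f=(70r)^r$. We do not determine the best constant. An $r$-graph that is not $k$-colorable has Tur\'an density at least $1-k^{1-r}$, so the result of \cite{AS} allows $(2\eu)^{r-1}$ to be replaced by $O(r^3\ln r)$ for large $f$. The best constant is therefore determined up to a factor polynomial in $r$.

Next we take the degeneracy into account.

\begin{theorem}{\bf (Degeneracy bound)}\label{degeneracy}
For each $r\geq 3$ there is $c=c(r)>0$ such that every $r$-graph $F$ with $f\geq 2$ edges satisfies
$$\pi(F)\leq 1-\frac{c}{D},\qquad\text{where}\quad D=\max\left\{d(F),\ \left(f^{r-2}\ln f\right)^{1/(r-1)}\right\}.$$
\end{theorem}

The first term in $D$ is sharp up to the value of $c$, since $d(K^r_s)=\binom{s-1}{r-1}$ and $1-\pi(K^r_s)=O(s^{1-r})$ by \eqref{partite}. By Proposition \ref{constructions}, the second term is sharp up to a factor $O((\ln f)^{1/(r-1)})$. We do not know whether this factor is needed. Theorem \ref{degeneracy} implies that near extremal $r$-graphs contain a dense piece of the same order as the complete $r$-graph with $f$ edges.

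\begin{theorem}{\bf (Stability)}\label{stability}
For each $r\geq 3$ and $K>0$ there are $\eta>0$ and $f_0$ with the following property. If $F$ is an $r$-graph with $f\geq f_0$ edges and $\pi(F)\geq 1-Kf^{-1+1/r}$, then some set of at most $f^{1/r}/\eta$ vertices spans at least $\eta f$ edges of $F$.
\end{theorem}

Finally, Theorem \ref{lagrangian} verifies the hypothesis of Theorem \ref{BIJ} from the order and size of $F$ alone.

\begin{corollary}{\bf (Exact result on expanded cliques)}\label{exact}
Let $r\geq 3$, let $F$ be an $r$-graph with $f\geq 1$ edges, and let $m\geq\max\{35r^3f^{1-1/r},\,3r^2n(F)\}$. Then $ex(n,H^F_{m+1})=|T_r(n,m)|$ for all sufficiently large $n$.
\end{corollary}

The exponent $1-1/r$ cannot be lowered here. Indeed, for $F=K^r_s$ we have $\pi(H^F_{m+1})\geq\pi(F)\geq 1-O(f^{-1+1/r})$, while $[m]_r/m^r\leq 1-1/m$.

In Section \ref{sec-reduction} we deduce Theorem \ref{main} and Corollary \ref{exact} from Theorem \ref{lagrangian}. The last two sections prove Theorems \ref{lagrangian}, \ref{degeneracy} and \ref{stability}.

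\section{Reduction to forbidden graphs that cover pairs}\label{sec-reduction}

In \cite{BIJ}, uncovered pairs are eliminated from the host graph. Here we eliminate them from the forbidden graph.

\begin{lemma}\label{merge}
Every $r$-graph $F$ with $f\geq 1$ edges has a homomorphism to an $r$-graph $F'$ that covers pairs and satisfies $1\leq |F'|\leq f$ and $n(F')\leq r\sqrt f$.
\end{lemma}
\begin{proof}
As long as two vertices lie in no common edge, identify them. Each edge remains an $r$-set, and the number of edges does not grow. The final $r$-graph $F'$ covers pairs, so its order $n'$ satisfies $n'(n'-1)\leq r(r-1)f$. Since $n'\geq r$, we have $n'/(n'-1)\leq r/(r-1)$, and thus $n'^2\leq r^2f$.
\end{proof}

{\bf Proof of Theorem \ref{main}:}
The right-hand inequality is item 1 of Proposition \ref{constructions}. For the other one, let $F$ have $f$ edges and take $F'$ from Lemma \ref{merge}. We have $5n(F')\leq 5r\sqrt f\leq 70rf^{1-1/r}$. By Theorem \ref{lagrangian}, every $G$ with $\lambda(G)\geq 1-\frac{1}{70r}f^{-1+1/r}$ contains $F'$, and so receives a homomorphism from $F$. Now apply Proposition \ref{transfer}.
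\qed

\medskip

{\bf Proof of Corollary \ref{exact}:}
With $\ve_0$ as in Theorem \ref{lagrangian}, the assumption on $m$ gives $r^2/(2m)\leq\ve_0$. Hence
$$\frac{[m]_r}{m^r}\geq 1-\frac1m\binom r2>1-\ve_0\geq\p_\lambda(F),$$
and Theorem \ref{BIJ} applies.
\qed

\section{Embedding into a weighted host and proof of Theorem \ref{lagrangian}}

We embed $F$ in two stages. The first stage places, one at a time, the vertices for which the local lemma condition fails. Placing a vertex can make the condition fail at other vertices, but a potential function shows that the stage is short. It is in fact so short that all vertices placed in it can be sent into a complete subgraph of the host. The second stage is the local lemma. Potentials of this type go back to Erd\H{o}s and Selfridge \cite{ES}. Two-stage arguments that treat a few troublesome vertices separately appear in the work of Alon \cite{alon} and Beck \cite{beck} on colorings.

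We use the following known form of the local lemma. The short proof is the counting argument of Wanless and Wood \cite{WW}, written for probabilities.

\begin{lemma}\label{LLL}
Let $U$ be finite, let $(z_v)_{v\in U}$ be independent random variables, and let $w>1$. Consider finitely many events $E$, each determined by the variables indexed by a nonempty set $\vbl(E)\subseteq U$. If
$$\sum_{E:\,v\in\vbl(E)}w^{|\vbl(E)|}\,\PP(E)\leq w-1\qquad\text{for all }v\in U,$$
then with positive probability none of the events occurs.
\end{lemma}
\begin{proof}
For $X\subseteq U$, let $a(X)$ be the probability that no event with $\vbl(E)\subseteq X$ occurs. We show by induction on $|X|$ that $a(X\setminus\{v\})\leq w\,a(X)$ for all $v\in X$. By independence,
$$a(X)\geq a(X\setminus\{v\})-\sum_{E:\,v\in\vbl(E)\subseteq X}\PP(E)\,a(X\setminus\vbl(E)).$$
Repeated use of the induction hypothesis gives $a(X\setminus\vbl(E))\leq w^{|\vbl(E)|-1}a(X\setminus\{v\})$. So $a(X)\geq (1-\frac{w-1}{w})\,a(X\setminus\{v\})$, as required. Since $a(\emptyset)=1$, we get $a(U)\geq w^{-|U|}$.
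\end{proof}

Fix $r$-graphs $F$ and $G$, a weight assignment $\tx$ on $G$, and a real $w>1$. For a partial map $\phi$ with domain $A$ and a vertex $v\in V(F)\setminus A$, define
$$\Psi(\phi)=\sum_{e\in F}w^{|e\setminus A|}\,q(\phi(e\cap A)),\qquad
\ell_\phi(v)=\sum_{e\in F:\,v\in e}w^{|e\setminus A|}\,q(\phi(e\cap A)).$$
We call $\ell_\phi(v)$ the {\it load} of $v$. Suppose that the vertices outside $A$ are mapped independently according to $\tx$. Then $q(\phi(e\cap A))$ is the probability that $e$ is not taken onto an edge. So for these events, the load is exactly the sum in Lemma \ref{LLL}.

\begin{lemma}\label{drift}
Let $\phi$ have domain $A$, let $v\notin A$, and let $\beta\geq 1$. Let $Z\subseteq V(G)$ have total weight at least $1/\beta$. Extend $\phi$ to $\phi'$ by choosing $\phi'(v)$ according to $\tx$ conditioned on $Z$. Then
\begin{enumerate}
\item $\EE\,q(\phi'(S+v))\leq\beta\,q(\phi(S))$ for all $S\subseteq A$ with $|S|\leq r-1$;
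\item $\EE\,\Psi(\phi')\leq\Psi(\phi)-(1-\beta/w)\,\ell_\phi(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $z$ is chosen with probability at most $\beta x_z$, so item 1 follows from \eqref{average}. In $\Psi$, the terms with $v\notin e$ do not change. Each term with $v\in e$ loses one factor $w$, and by item 1 its expectation is at most $\beta/w$ times its old value.
\end{proof}

{\bf Proof of Theorem \ref{lagrangian}:}
Let $\ve=1-\lambda(G)$, so that $0<\ve\leq\ve_0\leq 1/210$. Fix an optimal weight assignment $\tx$ on $G$. By Proposition \ref{optimal} and $r\geq 3$,
\begin{equation}\label{small-weights}
x_z\leq\frac{8\ve}{5r}\qquad\text{for all }z\in V(G).
\end{equation}
We use the constants
$$w=1+\frac2r,\qquad\beta=1+\frac1r,\qquad\kappa=\frac{1}{r(r+2)},\qquad N=\lceil 25r^2f\ve\rceil.$$
Note that $1-\beta/w=1/(r+2)$. For a partial map $\phi$ whose domain $A$ has at most $N$ vertices, let
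$$Y(\phi)=\sum_{k=0}^{r-1}\beta^{k}\binom{N-|A|}{k}\sum_{S\in\binom{A}{r-1-k}}q(\phi(S)),\qquad
\Theta(\phi)=(r+1)Y(\phi)+\frac{\Psi(\phi)+\kappa|A|}{\kappa N}.$$
Call $\phi$ {\it good} if it is injective, it takes every $r$-subset of $A$ onto an edge of $G$, and $\Theta(\phi)<1$. A good map has $|A|<N$ and $Y(\phi)<1/(r+1)$.

\medskip

{\bf Claim 1.} The empty map is good.

\medskip

{\it Proof of Claim 1.}
We have $\Psi(\emptyset)=w^rf\ve\leq\eu^2f\ve$ and $\kappa N\geq 25f\ve\,r/(r+2)\geq 15f\ve$. So the second term of $\Theta(\emptyset)$ is less than $1/2$.

For the first term, note that $\binom{N}{r-1}\leq 2(N-1)^{r-1}/(r-1)!$. This is trivial if $N=1$, and otherwise follows from $N\leq 2(N-1)$. Also $N-1<25r^2f\ve$, $\beta^{r-1}\leq\eu$, and $f^{r-1}\ve^r\leq(70r)^{-r}$. Therefore
\begin{eqnarray*}
(r+1)Y(\emptyset)=(r+1)\beta^{r-1}\binom{N}{r-1}\ve
&\leq& 2\eu(r+1)\,\frac{(25r^2)^{r-1}}{(r-1)!\,(70r)^r}\\
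&=&\frac{2\eu(r+1)}{25r}\cdot\frac{r^r}{r!}\left(\frac{25}{70}\right)^r
\leq\frac{8\eu}{75}\left(\frac{25\eu}{70}\right)^r<\frac12.
\end{eqnarray*}
Hence $\Theta(\emptyset)<1$. \qed

\medskip

Let $\phi$ be a good map whose domain $A$ is as large as possible, and let $i=|A|$.

\medskip

{\bf Claim 2.} Every $v\in V(F)\setminus A$ has $\ell_\phi(v)\leq 1/r$.

\medskip

{\it Proof of Claim 2.}
Suppose that $\ell_\phi(v)>1/r$. Let $Z$ be the set of vertices $z\notin\phi(A)$ that form an edge of $G$ with $\phi(S)$ for every $S\in\binom{A}{r-1}$. We first bound the weight of $V(G)\setminus Z$.

If $i<r-1$, then $V(G)\setminus Z=\phi(A)$, which has weight at most $8\ve/5<1/(r+1)$ by \eqref{small-weights}. If $i\geq r-1$, then every $z\notin Z$ fails to form an edge with $\phi(S)$ for some $S\in\binom{A}{r-1}$. This includes the vertices $z\in\phi(A)$, for which we take $S$ with $z\in\phi(S)$. So the weight of $V(G)\setminus Z$ is at most
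$$\sum_{S\in\binom{A}{r-1}}q(\phi(S))\leq Y(\phi)<\frac{1}{r+1}.$$
In both cases $Z$ has weight at least $r/(r+1)=1/\beta$.

Extend $\phi$ to $\phi'$ as in Lemma \ref{drift}. Then $\phi'$ is injective, its domain has $i+1\leq N$ vertices, and it takes every $r$-subset of the domain onto an edge. By item 2 of the lemma, $\EE\,\Psi(\phi')\leq\Psi(\phi)-\kappa$.

Next consider $Y$. Let $S\subseteq A$ have $r-1-k$ elements, where $k\geq 1$. By item 1 of the lemma, the expected contribution of $S$ and $S+v$ to $Y(\phi')$ is at most
$$\left[\beta^k\binom{N-i-1}{k}+\beta^{k-1}\binom{N-i-1}{k-1}\beta\right]q(\phi(S))=\beta^k\binom{N-i}{k}q(\phi(S)).$$
This is the contribution of $S$ to $Y(\phi)$. The contributions of the sets $S\in\binom{A}{r-1}$ do not change. Hence $\EE\,Y(\phi')\leq Y(\phi)$.

It follows that $\EE\,\Theta(\phi')\leq\Theta(\phi)<1$. So some choice of $\phi'$ is good, contradicting the maximality of $A$. \qed

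\medskip

Now map the vertices of $U=V(F)\setminus A$ to $V(G)$ independently according to $\tx$. We consider two kinds of events. For each $e\in F$ with $e\not\subseteq A$, there is the event that $e$ is not taken onto an edge. For each pair of vertices of $F$ that is not contained in $A$, there is the event that the two vertices have the same image. An event of the second kind involves at most two variables, and it has probability at most $8\ve/(5r)$ by \eqref{small-weights}. By Claim 2, the sum in Lemma \ref{LLL} at any $v\in U$ is at most
$$\frac1r+n(F)\,w^2\,\frac{8\ve}{5r}\leq\frac1r+\frac15\cdot\frac{25}{9}\cdot\frac{8}{5r}<\frac2r=w-1.$$
So there is an outcome in which none of the events occurs. Since $\phi$ is good, this outcome is an injective homomorphism from $F$ to $G$.
\qed

\section{Stability of near extremal forbidden graphs}

To prove Theorem \ref{degeneracy} we let the first stage run much longer, so its image can no longer be kept complete. We protect only the edges of $F$. The set of images that a vertex must avoid is then controlled by a martingale estimate in the style of Freedman \cite{freedman}, which we prove directly.

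\medskip

{\bf Proof of Theorem \ref{degeneracy}:}
Isolated vertices do not affect $\pi(F)$ or $D$, so we may assume that $n(F)\leq rf$. Note that $D\leq f$. With $c$ still to be chosen, let
$$\ve=\frac cD,\qquad N=\left\lceil\frac{(r+1)f}{D}\right\rceil\leq\frac{(r+2)f}{D},\qquad
R=(4r)^{r-1}N^{r-2}\ve,\qquad t=\ln(4r^2f).$$
Since $D^{r-1}\geq f^{r-2}\ln f$, we have
$$tR\leq c\,(4r)^{r-1}(r+2)^{r-2}\,\frac{\ln(4r^2f)}{\ln f}.$$
The last fraction is bounded in terms of $r$ for $f\geq 2$. So we can choose $c>0$, depending only on $r$, such that
\begin{equation}\label{c-choice}
c\leq 4^{-r-1}\qquad\text{and}\qquad (4r)^{r-1}(c+tR)\leq\frac14.
\end{equation}
Let $G$ be an $r$-graph with $\lambda(G)\geq 1-\ve$, and fix an optimal weight assignment $\tx$. Then $q(\emptyset)\leq\ve$. By Proposition \ref{transfer}, it is enough to find a homomorphism from $F$ to $G$. We define $\Psi$ and the loads with $w=4$.

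Let $H$ be the set of vertices of degree more than $D$ in $F$, so $|H|\leq rf/D$. Order $H$ so that each of its vertices is the last vertex of at most $d(F)$ edges of $F[H]$. Such an order is obtained by repeatedly removing a vertex of minimum degree and placing it last among the remaining ones. For $y\in H$, let $L_y$ consist of the sets $e\setminus\{y\}$, where $e\in F[H]$ and $y$ is the last vertex of $e$. For $y\notin H$, let $L_y$ consist of the sets $e\setminus\{y\}$ for all edges $e$ containing $y$. In both cases $|L_y|\leq D$.

For $S\subseteq V(F)$ with $|S|\leq r-1$, let $m_y(S)$ be the number of members of $L_y$ that contain $S$, and let
$$\omega_y(S)=\min\{m_y(S),\,N^{r-1-|S|}\}.$$
For a partial map $\phi$ with domain $A$ and for $0\leq k\leq r-1$, define
$$\sigma_k=\sum_{S\in\binom Ak}q(\phi(S)),\qquad u_k(y)=\sum_{S\in\binom Ak}\omega_y(S)\,q(\phi(S)).$$
These quantities do not decrease when $\phi$ is extended. We have $u_0(y)\leq D\ve=c$, and $u_{r-1}(y)$ is the sum of $q(\phi(S))$ over the sets $S\in L_y$ with $S\subseteq A$.

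\begin{algorithm}{\rm (Random partial embedding)}\label{alg}
{\rm Start with the empty map $\phi$, and repeat the following, where $A$ is the current domain.
\begin{enumerate}
\item If $H\not\subseteq A$, let $v$ be the first vertex of $H\setminus A$. Otherwise let $v\notin A$ be a vertex of load more than $3$, selected by any fixed rule. If there is no such vertex, stop with {\it success}.
\item If $|A|=N$, stop with a {\it failure of the first kind}.
\item If $u_{r-1}(v)>1/4$, stop with a {\it failure of the second kind}.
\item Let $Z$ be the set of $z\in V(G)$ such that
\begin{enumerate}
\item $z$ forms an edge of $G$ with $\phi(S)$ for every $S\in L_v$ with $S\subseteq A$, and
\item $\sum_{S\in\binom Ak}q(\phi(S),z)\leq 4r\sigma_k$ for every $0\leq k\leq r-2$.
\end{enumerate}
Choose $\phi(v)$ according to $\tx$ conditioned on $Z$.
\end{enumerate}}
\end{algorithm}

In step 4, the vertices violating (a) have total weight at most $u_{r-1}(v)\leq 1/4$. By \eqref{average} and Markov's inequality, those violating (b) have total weight at most $(r-1)/(4r)$. So $Z$ has weight at least $1/2$, and Lemma \ref{drift} applies with $\beta=2$. We call an execution of step 4 a {\it round}. There are at most $N$ rounds.

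Suppose that $e\in F$ contains the vertex $v$ placed in some round, and that its other vertices were placed earlier. Since $H$ is placed first and in order, $e\setminus\{v\}\in L_v$. So by (a), $\phi$ is always a homomorphism on $F[A]$. If the algorithm stops with success, then all loads are at most $3=w-1$, and Lemma \ref{LLL} extends $\phi$ to a homomorphism from $F$ to $G$. It remains to bound the probabilities of failure.

\medskip

{\bf Claim 3.} A failure of the first kind has probability at most $1/6$.

\medskip

{\it Proof of Claim 3.}
Let $\tau$ count the rounds so far in which $v\notin H$. In each such round the load of $v$ exceeds $3$. By item 2 of Lemma \ref{drift}, $\Psi(\phi)+\frac32\tau$ is a supermartingale. Since $\Psi\geq 0$, the final value of $\tau$ satisfies
$$\EE\,\tau\leq\frac23\,\Psi(\emptyset)\leq\frac23\cdot 4^rf\ve\leq\frac{f}{6D},$$
by \eqref{c-choice}. A failure of the first kind requires $\tau\geq N-|H|\geq f/D$. The claim follows from Markov's inequality. \qed

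\medskip

{\bf Claim 4.} Let $y\in V(F)$ and $0\leq k\leq r-2$. With probability at least $1-\eu^{-t}$, the final map satisfies $u_{k+1}(y)\leq 4r\,u_k(y)+tR$.

\medskip

{\it Proof of Claim 4.}
By (b), a round increases $\sigma_{h+1}$ by at most $4r\sigma_h$ for each $h\leq r-2$. Since $\sigma_0\leq\ve$ and there are at most $N$ rounds, induction on $h$ gives $\sigma_h\leq(4rN)^h\ve$ at all times.

Let $X_j$ be the increase of $u_{k+1}(y)$ in round $j$, and let $\mu_j$ be its conditional expectation given the earlier rounds. Both are zero if round $j$ does not take place. Since $\omega_y\leq N^{r-2-k}$ on $(k+1)$-sets, (b) gives
$$0\leq X_j\leq N^{r-2-k}\cdot 4r(4rN)^k\ve\leq R.$$
As $\eu^s\leq 1+2s$ on $[0,1]$, the conditional expectation of $\exp(X_j/R)$ is at most $\exp(2\mu_j/R)$. Hence
$$\EE\exp\left(\frac1R\sum_{j=1}^N(X_j-2\mu_j)\right)\leq 1.$$
The initial value of $u_{k+1}(y)$ is zero. So with probability at least $1-\eu^{-t}$, its final value satisfies
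\begin{equation}\label{concentration}
u_{k+1}(y)=\sum_jX_j\leq 2\sum_j\mu_j+tR.
\end{equation}

Suppose that round $j$ places $v_j$, and that $A_j$ is the domain just before that round. Item 1 of Lemma \ref{drift} gives
$$\mu_j\leq 2\sum_{S\in\binom{A_j}{k}}\omega_y(S+v_j)\,q(\phi(S)).$$
Let $A$ be the final domain and let $S\in\binom Ak$. Each member of $L_y$ that contains $S$ has at most $r-1$ further vertices, and $|A|\leq N$. Therefore
$$\sum_{v\in A\setminus S}\omega_y(S+v)\leq\min\{(r-1)\,m_y(S),\ N\cdot N^{r-2-k}\}\leq r\,\omega_y(S).$$
Summing over the rounds, we get $\sum_j\mu_j\leq 2r\,u_k(y)$ for the final map. With \eqref{concentration}, this proves the claim. \qed

\medskip

There are at most $r^2f$ pairs $(y,k)$, and $r^2f\eu^{-t}=1/4$. So with probability at least $3/4$, the conclusion of Claim 4 holds for all of them. In that case $u_{k+1}(y)+tR\leq 4r(u_k(y)+tR)$ for all $y$ and $k$. By \eqref{c-choice}, the final map then satisfies
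$$u_{r-1}(y)\leq(4r)^{r-1}(c+tR)\leq\frac14\qquad\text{for all }y\in V(F),$$
which excludes a failure of the second kind. Together with Claim 3, this shows that Algorithm \ref{alg} succeeds with probability at least $1-\frac14-\frac16>0$.
\qed

\bigskip

{\bf Proof of Theorem \ref{stability}:}
Let $c$ and $D$ be as in Theorem \ref{degeneracy}. The assumption on $\pi(F)$ gives $D\geq(c/K)f^{1-1/r}$. Since $(r-2)/(r-1)<1-1/r$, the second term in the definition of $D$ is smaller than this once $f$ is large. So $d=d(F)\geq(c/K)f^{1-1/r}$.

Take a subgraph $F'$ of minimum degree $d$, and let $s=n(F')$. Then $sd\leq r|F'|\leq rf$ and $d\leq s^{r-1}$. Hence
$$s\leq\frac{rK}{c}\,f^{1/r}\qquad\text{and}\qquad |F'|\geq\frac{d^{r/(r-1)}}{r}\geq\frac1r\left(\frac cK\right)^{r/(r-1)}f.$$
The theorem follows with $\eta=\frac1r\min\{c/K,\,(c/K)^{r/(r-1)}\}$.
\qed

\begin{thebibliography}{99}

\bibitem{AS} I. Akolzin and D. Shabanov, Colorings of hypergraphs with large number of colors, {\it Discrete Math.} 339 (2016), 3020--3031.

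\bibitem{alon} N. Alon, Hypergraphs with high chromatic number, {\it Graphs Combin.} 1 (1985), 387--389.

\bibitem{beck} J. Beck, An algorithmic approach to the Lov\'asz local lemma I, {\it Random Structures Algorithms} 2 (1991), 343--365.

\bibitem{BIJ} A. Brandt, D. Irwin and T. Jiang, Stability and Tur\'an numbers of a class of hypergraphs via Lagrangians, {\it Combin. Probab. Comput.} 26 (2017), 367--405.

\bibitem{decaen} D. de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, {\it Ars Combin.} 16 (1983), 5--10.

\bibitem{CLYZ} Y. Chen, X. Liu, N. Yang and T. Zhu, Upper bounds on Tur\'an densities via extremal set theory, arXiv:2606.02135.

\bibitem{DM} S. Dash and K. Majumder, Upper bounds on the Tur\'an density of projective hypergraphs over a finite field, arXiv:2610.01084.

\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in {\it Infinite and Finite Sets}, North-Holland, 1975, 609--627.

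\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, {\it J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FSSZ} J. Fox, M. Sankar, M. Simkin and Y. Zhou, Ramsey and Tur\'an numbers of sparse hypergraphs, preprint.

\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, {\it Combinatorica} 4 (1984), 149--159.

\bibitem{freedman} D. A. Freedman, On tail probabilities for martingales, {\it Ann. Probab.} 3 (1975), 100--118.

\bibitem{fixed} P. Keevash, The Tur\'an problem for hypergraphs of fixed size, {\it Electron. J. Combin.} 12 (2005), N11.

\bibitem{survey} P. Keevash, Hypergraph Tur\'an problems, in {\it Surveys in Combinatorics 2011}, Cambridge University Press, 2011, 83--139.

\bibitem{LS} L. Lu and L. Sz\'ekely, Using Lov\'asz Local Lemma in the space of random injections, {\it Electron. J. Combin.} 14 (2007), R63.

\bibitem{NY} S. Norin and L. Yepremyan, Tur\'an numbers of extensions, {\it J. Combin. Theory Ser. A} 155 (2018), 476--492.

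\bibitem{pikhurko} O. Pikhurko, An exact Tur\'an result for the generalized triangle, {\it Combinatorica} 28 (2008), 187--208.

\bibitem{sid-lag} A. F. Sidorenko, Asymptotic solution for a new class of forbidden $r$-graphs, {\it Combinatorica} 9 (1989), 207--215.

\bibitem{sid-analytic} A. F. Sidorenko, An analytic approach to extremal problems for graphs and hypergraphs, in {\it Extremal Problems for Finite Sets}, Bolyai Soc. Math. Stud. 3, 1994, 423--455.

\bibitem{WW} I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, {\it SIAM J. Discrete Math.} 36 (2022), 1663--1677.

\end{thebibliography}

\end{document}
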